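\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Pair correlation of zeros of the Riemann zeta-function]{Corrected Beurling--Selberg majorants and the pair correlation\\ of zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(T,\beta)$ count the pairs of zeros of the Riemann zeta-function up to height $T$ that are at most $\beta$ mean spacings apart. On the Riemann hypothesis, Gallagher and Carneiro, Chandee, Littmann and Milinovich determined $N(T,\beta)/N(T)$, apart from the contribution of multiple zeros, with an error of at most $\frac12+O(1/\beta)$. The latter authors also found, for each $\beta$, the best bounds given by test functions with Fourier transform supported in $[-1,1]$. Under the same hypotheses we replace $\frac12$ by $\frac{15}{32}$, in the longer range $\beta=o(\log T)$. We deduce that their extremal upper bound can be lowered by an absolute constant for all $\beta>0$, and that their extremal lower bound can be raised wherever it is positive. We also show that the information we use cannot give a constant below $0.42$.
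\end{abstract}

\maketitle

\section{Introduction}

Assume the Riemann hypothesis (RH), and write the nontrivial zeros of $\zeta(s)$ as $\frac12+i\gamma$, repeated according to multiplicity. There are $N(T)=\frac{T}{2\pi}(\log T+O(1))$ of them with $0<\gamma\le T$. Put
\[
N(T,\beta)=\#\Big\{(\gamma,\gamma'):\ 0<\gamma,\gamma'\le T,\ \ 0<\gamma'-\gamma\le \frac{2\pi\beta}{\log T}\Big\},
\]
and let $\mathcal U(\beta)$ and $\mathcal L(\beta)$ be the upper and lower limits of $N(T,\beta)/N(T)$ as $T\to\infty$. Montgomery \cite{M} conjectured that
\begin{equation}\label{PCC}
\mathcal U(\beta)=\mathcal L(\beta)=\int_0^\beta\{1-K(x)\}\dd x,\qquad K(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2 .
\end{equation}
The integral equals $\beta-\frac12+O(1/\beta)$. We write $N^*(T)$ for the number of pairs with $0<\gamma=\gamma'\le T$. Then $N^*(T)\ge N(T)$, and one expects that
\begin{equation}\label{simple}
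N^*(T)\sim N(T).
\end{equation}

\subsection{Montgomery's formula and the known bounds}
Let $e(x)=e^{2\pi ix}$ and $\widehat R(\alpha)=\int R(x)e(-\alpha x)\dd x$, and let $\one_\beta$ be the indicator function of the closed interval $[-\beta,\beta]$. A continuous real function $R\in L^1(\R)$ is called \emph{admissible} if $\widehat R$ vanishes outside $[-1,1]$. Set
\[
M(R)=\int_{-\infty}^\infty R(x)\{1-K(x)\}\dd x .
\]
Montgomery's formula (see \S\ref{secF}) gives $\mathcal U(\beta)\le\frac12M(R)$ for every admissible $R\ge\one_\beta$. Under \eqref{simple} it also gives $\mathcal L(\beta)\ge\frac12M(R)$ for every admissible $R\le\one_\beta$. The classical choices \cite{V} are Selberg's functions
\[
r_\beta^\pm(x)=\tfrac12\{H^\pm(\beta+x)+H^\pm(\beta-x)\},
\]
where $H^-(x)=-H^+(-x)$ and
\begin{equation}\label{Beurling}
H^+(x)=\Big(\frac{\sin \pi x}{\pi}\Big)^2\bigg\{\sum_{n\ge0}\frac1{(x-n)^2}-\sum_{n\ge1}\frac1{(x+n)^2}+\frac2x\bigg\}
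\end{equation}
is Beurling's majorant of $\sgn x$. They are admissible, they satisfy $r_\beta^-\le\one_\beta\le r_\beta^+$, and $\widehat r^{\,\pm}_\beta(0)=2\beta\pm1$. The estimate
\begin{equation}\label{Mr}
\tfrac12M(r_\beta^\pm)=\beta-\frac12\pm\frac12+\frac1{2\pi^2\beta}+O(\beta^{-2})
\end{equation}
is due to Gallagher \cite{G} when $2\beta$ is an integer, and to Carneiro, Chandee, Littmann and Milinovich \cite[Theorem 2]{CCLM} in general.

Using de Branges spaces, the authors of \cite{CCLM} went on to compute
\[
\mathcal M^+(\beta)=\inf_{R\ge\one_\beta}M(R)\qquad\text{and}\qquad \mathcal M^-(\beta)=\sup_{R\le\one_\beta}M(R),
\]
with $R$ admissible. The resulting inequalities
\begin{equation}\label{old}
\tfrac12\mathcal M^-(\beta)\le\mathcal L(\beta)\le\mathcal U(\beta)\le\tfrac12\mathcal M^+(\beta),
\end{equation}
of which the first assumes \eqref{simple}, are the best that admissible majorants and minorants can give. They also proved that $\mathcal M^+(\beta)-\mathcal M^-(\beta)=2+O(1/\beta)$; see \cite[Theorem 4 and \S1.4.4]{CCLM}. Together with \eqref{Mr} this shows that
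\begin{equation}\label{Mopt}
\mathcal M^\pm(\beta)=M(r_\beta^\pm)+O(1/\beta)\qquad(\beta\ge1).
\end{equation}
So Gallagher's term $\pm\frac12$ cannot be reduced within the admissible class. As far as we know, it has not been reduced by other means either.

\subsection{Explicit bounds via corrected majorants}
Our main result reduces this term. Define
\[
\eta(\beta)=\max\Big\{0,\ \frac1{32}-\frac1{10\beta}\Big\}.
\]

\begin{theorem}\label{main}
Assume RH. If $\beta=\beta(T)>0$ and $\beta=o(\log T)$, then, as $T\to\infty$,
\[
\tfrac12M(r_\beta^-)+\eta(\beta)+o(1)\ \le\ \frac{N(T,\beta)}{N(T)}+\frac12\Big(\frac{N^*(T)}{N(T)}-1\Big)\ \le\ \tfrac12M(r_\beta^+)-\eta(\beta)+o(1).
\]
In particular, for $1\le\beta=o(\log T)$,
\begin{equation}\label{centered}
\bigg|\frac{N(T,\beta)}{N(T)}+\frac{N^*(T)}{2N(T)}-\beta\bigg|\le\frac{15}{32}+O\Big(\frac1\beta\Big)+o(1).
\end{equation}
\end{theorem}

The corresponding result in \cite[Theorem 8]{CCLM} has no term $\eta(\beta)$ and requires $\beta=o\big(\sqrt{\log T/\log\log T}\big)$. Chirre, Gon\c calves and de Laat \cite{CGL} proved on RH that $N^*(T)\le(1.3208+o(1))N(T)$. With this and \eqref{Mr}, Theorem \ref{main} gives the following.

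\begin{corollary}
Assume RH. For all large $\beta$ we have
\[
\beta-1.13\le\mathcal L(\beta)\le \mathcal U(\beta)\le\beta-\tfrac1{32}+O(1/\beta).
\]
If \eqref{simple} also holds, then $\mathcal L(\beta)\ge\beta-\frac{31}{32}+O(1/\beta)$ and $\mathcal U(\beta)-\mathcal L(\beta)\le\frac{15}{16}+O(1/\beta)$.
\end{corollary}

In place of $1.13$, $\frac1{32}$, $\frac{31}{32}$ and $\frac{15}{16}$, the results of \cite{CCLM,CGL} give $1.1604$, $0$, $1$ and $1$.

\subsection{Comparison with the extremal bounds}
Theorem \ref{main} improves \eqref{old} directly only when $\beta$ is large. However, it also limits the number of pairs that can accumulate at any one large distance. This rules out equality in \eqref{old} for bounded $\beta$ as well.

\begin{theorem}\label{all}
Assume RH.
\begin{enumerate}
\item[(i)] There is an absolute constant $c>0$ such that $\mathcal U(\beta)\le\frac12\mathcal M^+(\beta)-c$ for every $\beta>0$.
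\item[(ii)] Assume also \eqref{simple}. If $\mathcal M^-(\beta_0)>0$, then there is $c(\beta_0)>0$ such that $\mathcal L(\beta)\ge\frac12\mathcal M^-(\beta)+c(\beta_0)$ for every $\beta\ge\beta_0$.
\end{enumerate}
\end{theorem}

The proof uses compactness and gives no numerical value for these constants.

\subsection{Limits of the method}
The conjectures \eqref{PCC} and \eqref{simple} predict that $\frac{15}{32}$ can be replaced by $0$ in \eqref{centered}. A constant below $\frac14$ would refute the Alternative Hypothesis, according to which the normalized differences of zeros lie near $\frac12\Z$; see \cite{BGST,LR}. Thus $\frac14$ is the natural target, and we do not reach it. In fact it cannot be reached from the information we use. Put
\begin{equation}\label{deff}
f(\alpha)=\begin{cases}|\alpha|,&|\alpha|\le1,\\ \max\{\frac32-|\alpha|,0\},&|\alpha|>1.\end{cases}
\end{equation}
For fixed $\beta$, our proof uses only the following properties of a limiting distribution $\nu$ of the normalized differences of zeros:
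\begin{equation}\label{axioms}
\nu\ge0,\qquad \nu(\{0\})\ge1,\qquad \widehat\nu=\delta_0+f(\alpha)\dd\alpha\ \text{ on }(-1,1),\qquad \widehat\nu\ge f(\alpha)\dd\alpha\ \text{ on }\R .
\end{equation}
In these terms the left-hand side of \eqref{centered} is $|\frac12\nu([-\beta,\beta])-\beta|$.

\begin{proposition}\label{barrier}
Let $c_0=\frac12-\frac{25}{32\pi^2}=0.4208\ldots$. There is an even measure $\nu$ satisfying \eqref{axioms} such that, as $\beta\to\infty$ through even integers,
\[
\tfrac12\nu([-\beta,\beta])-\beta\to c_0\qquad\text{and}\qquad \tfrac12\nu((-\beta,\beta))-\beta\to -c_0 .
\]
\end{proposition}

The best constant that follows from \eqref{axioms} therefore lies between $0.42$ and $0.47$.

\subsection{Related results}
Our test functions have Fourier transforms of one sign outside $[-1,1]$. Such functions appear in work on small gaps from \cite{M} onwards. They were brought into systematic use by Chirre, Gon\c calves and de Laat \cite{CGL}, following the sphere packing bounds of Cohn and Elkies \cite{CE}; see also \cite{BGMM,CCCM,CMR}. Those papers treat multiplicities, small gaps and averages of Montgomery's function $F$.

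The additional difficulty for a long interval is that a correction made at the endpoints $\pm\beta$ has a rapidly oscillating Fourier transform. We add a third correction at the origin, whose transform dominates this oscillation for $|\alpha|\ge1$. Its cost turns out to be less than the saving at the endpoints.

The inequality $F(\alpha)\ge\frac32-\alpha+o(1)$ behind \eqref{deff} is due to Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS}, who assumed the generalized Riemann hypothesis (GRH). Since we assume only RH, we include a proof in Section \ref{secG}. It accounts for about half of our gain: with $F\ge0$ alone, $\frac1{32}$ would be replaced by $\frac{63}{4096}$.

For small $\beta$ other results go beyond \eqref{old}. The bound for $N^*(T)$ in \cite{CGL} corresponds to the limit $\beta\to0$ in Theorem \ref{all}(i). On RH, Bondarenko and Heap \cite{BH} showed that the lower limit of the normalized gaps is at most $\frac12$, and Durkan and Pearce-Crump \cite{DP} obtained a positive proportion of gaps below $\frac12+\varepsilon$. We add nothing to the lower bound when $\mathcal M^-(\beta)=0$.

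In Section \ref{secq} we apply our construction to Dirichlet $L$-functions and improve the $q$-analogue in \cite{CCLM}.

\section{Corrected Beurling--Selberg majorants}

Fix $s=\frac3{20}$ and a parameter $0<\vartheta\le\frac34$. We take $\vartheta=\frac34$ in the applications, except in Section \ref{secq}. For $\sigma\in\{0,s\}$ and $y\in\R$ define
\[
g_\sigma(x)=\frac7{16}\,\sin^2(\pi x)\,\Big(\frac{\sin\pi\vartheta(x+\sigma)}{\pi(x+\sigma)}\Big)^2,\qquad
P_y(x)=g_s(y+x)+g_s(y-x)-2g_0(x).
\]

\subsection{The error in Beurling's function}
Let $b(x)=\frac12\{H^+(x)-\sgn x\}$.

\begin{lemma}\label{room}
We have $b(x)\ge g_s(x)$ for all real $x$.
\end{lemma}

\begin{proof}
The case $x=0$ is clear. For $x\ne0$, \eqref{Beurling} and the identity $\sum_{n\in\Z}K(x-n)=1$ give $b(x)=\pi^{-2}\sin^2(\pi x)\,h(x)$, where for $t>0$
\[
h(t)=\frac1t-\sum_{n\ge1}\frac1{(t+n)^2},\qquad h(-t)=\sum_{n\ge0}\frac1{(t+n)^2}-\frac1t .
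\]
So it suffices to prove that
\begin{equation}\label{goal}
h(x)\ge\frac7{16}\,\frac{\sin^2\pi\vartheta z}{z^2},\qquad z=x+s.
\end{equation}
The function $h$ tends to $0$ at $\pm\infty$, and for $t>0$
\[
h(t)-h(t+1)=\frac1{t(t+1)^2},\qquad h(-t)-h(-t-1)=\frac1{t^2(t+1)}.
\]

\emph{The case $x>0$.} Let $u(t)=\frac7{16}(t+s)^{-2}$. After clearing denominators, the inequality $u(t)-u(t+1)\le h(t)-h(t+1)$ says that
\[
16(t+s)^2(t+1+s)^2-7t(t+1)^2(2t+1.3)=2t^4+4.5t^3+0.36t^2-1.924t+0.4761
\]
is nonnegative. (The decimals are exact.) This polynomial is convex for $t\ge0$, and its tangent at $t=\frac13$ lies above $0.11t+0.02$ there. Hence it is positive. Summing over $t=x,x+1,\ldots$ gives $h(x)\ge u(x)$, which implies \eqref{goal}.

\emph{The case $x<0$.} Let $D(t)=(t-s)^2+\frac{23}{400}=t^2-0.3t+0.08$. The inequality
\[
\frac1{2D(t)}-\frac1{2D(t+1)}\le h(-t)-h(-t-1)
\]
says that
\[
2D(t)D(t+1)-t^2(t+1)(2t+0.7)=0.1t^3-0.196t+0.1248
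\]
is nonnegative. This polynomial is also convex for $t\ge0$, and its tangent at $t=\frac56$ lies above $0.012t+0.009$ there. Summing over $t=-x,-x+1,\ldots$ gives $h(x)\ge\frac12(z^2+\frac{23}{400})^{-1}$. It remains to check that
\begin{equation}\label{sine}
\big(z^2+\tfrac{23}{400}\big)\,\frac{\sin^2\pi\vartheta z}{z^2}\le\frac87 .
\end{equation}
For $|z|\ge\frac23$ this holds because $z^2/7\ge\frac4{63}>\frac{23}{400}$.

For $0<|z|<\frac23$ it suffices to take $\vartheta=\frac34$. Put $\theta=\frac34\pi|z|<\frac\pi2$ and $v=1-4\theta^2/\pi^2$. The function $\theta\cot\theta=1-2\sum_{k\ge1}\zeta(2k)(\theta/\pi)^{2k}$ is concave in $\theta^2$, so $\theta\cot\theta\ge v>0$. Therefore
\[
\frac{8z^2}{7\sin^2\theta}-z^2=\frac{z^2}7+\frac87z^2\cot^2\theta\ge\frac4{63}\Big(1-v+\frac{32v^2}{\pi^2}\Big)\ge\frac4{63}\Big(1-\frac{\pi^2}{128}\Big)>0.058>\frac{23}{400}.
\]
This proves \eqref{sine} for $z\neq0$, and the case $z=0$ follows by continuity.
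\end{proof}

\subsection{The Fourier transform of $P_y$}

\begin{lemma}\label{P}
The functions $P_y$ have the following properties.
\begin{enumerate}
\item[(i)] For $y>0$ we have $r_y^-+P_{-y}\le\one_y\le r_y^+-P_y$.
\item[(ii)] The transform $\widehat P_y$ is supported in $[-2,2]$ and is bounded uniformly in $y$. Moreover $\widehat P_y(0)=0$, and $\widehat P_y(\alpha)\ge0$ for $|\alpha|\ge1$.
\item[(iii)] If $\vartheta=\frac34$ and $|y|\ge3$, then $\int\widehat P_y(\alpha)f(\alpha)\dd\alpha-P_y(0)\ge2\eta(|y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\ne\pm y$ we have
\[
r_y^+(x)-\one_y(x)=b(y+x)+b(y-x),\qquad \one_y(x)-r_y^-(x)=b(-y+x)+b(-y-x).
\]
Part (i) follows from Lemma \ref{room} and $g_0\ge0$, and at $x=\pm y$ by continuity.

Let $\tau(\alpha)=\max\{\vartheta-|\alpha|,0\}$, the Fourier transform of $(\sin\pi\vartheta x)^2/(\pi x)^2$. Since $4\sin^2\pi x=2-e(x)-e(-x)$, we find that
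\begin{align}
\widehat g_\sigma(\alpha)&=\tfrac7{64}\,e(\sigma\alpha)\big\{2\tau(\alpha)-e(-\sigma)\tau(\alpha-1)-e(\sigma)\tau(\alpha+1)\big\},\label{ghat}\\
\widehat P_y(\alpha)&=2\re\{e(y\alpha)\widehat g_s(\alpha)\}-2\widehat g_0(\alpha).\nonumber
\end{align}
As $\tau(\pm1)=0$, we have $\widehat g_s(0)=\widehat g_0(0)$. For $|\alpha|\ge1$, formula \eqref{ghat} gives $|\widehat g_s(\alpha)|=\frac7{64}\tau(|\alpha|-1)=-\widehat g_0(\alpha)$. This proves (ii).

For any bounded, even, real function $\phi$, the same formulas give
\begin{equation}\label{Gamma}
\frac12\int\widehat P_y\,\phi=\Gamma(\phi)+\re\int e(y\alpha)\,\widehat g_s(\alpha)\,\phi(\alpha)\dd\alpha,
\end{equation}
where
\[
\Gamma(\phi)=\frac7{32}\int_0^\vartheta(\vartheta-\xi)\{\phi(1+\xi)+\phi(1-\xi)-2\phi(\xi)\}\dd\xi .
\]
When $\vartheta=\frac34$ and $\phi=f$, we obtain
\[
\Gamma(f)=\frac7{32}\bigg\{\int_0^{3/4}(\tfrac34-\xi)(1-3\xi)\dd\xi+\int_0^{1/2}(\tfrac34-\xi)(\tfrac12-\xi)\dd\xi\bigg\}
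=\frac7{32}\Big(\frac9{128}+\frac7{96}\Big)=\frac{385}{12288}>\frac1{32}.
\]
The total variation of $f\tau$ is $\frac9{16}$, and that of $f(\alpha)\tau(\alpha\pm1)$ is $\frac32$. For $|y|\ge3$ we have $|y+s|\ge0.95|y|$. Integrating by parts, the last term in \eqref{Gamma} is at most
\[
\frac7{64}\Big(\frac98+3\Big)\frac1{2\pi|y+s|}\le\frac{0.076}{|y|}
\]
in absolute value. Also $\frac12P_y(0)=g_s(y)\le\frac7{16\pi^2}(y+s)^{-2}\le0.017/|y|$. Since $\frac1{32}-0.093/|y|\ge\eta(|y|)$ for $|y|\ge3$, part (iii) follows.
\end{proof}

\section{Bounds for the pair correlation}

\subsection{Montgomery's function $F(\alpha)$}\label{secF}
Write $L=\log T$ and $w(u)=4/(4+u^2)$, and define
\[
\nu_T=\frac{2\pi}{TL}\sum_{0<\gamma,\gamma'\le T}w(\gamma'-\gamma)\,\delta_{(\gamma'-\gamma)L/2\pi},\qquad F(\alpha)=\widehat\nu_T(\alpha).
\]
The function $F$ is even and nonnegative, and $\int G\dd\nu_T=\int\widehat GF$ whenever $G$ is continuous and $G,\widehat G\in L^1(\R)$.

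For $x=T^\alpha\ge1$, put $\kappa(u)=\min\{u,1/u\}$ and
\[
Z(t)=\sum_\gamma\frac{2x^{i(\gamma-t)}}{1+(t-\gamma)^2},\qquad A(t)=\sum_{m\ge1}\frac{\Lambda(m)\,\kappa(m/x)}{m^{1/2+it}} .
\]
On RH, Montgomery \cite{M} proved that, for $t\ge0$ and a certain factor $\varrho$ of modulus $1$,
\begin{gather}
TL\,F(\alpha)=\int_0^T|Z(t)|^2\dd t+O(L^3),\label{meansq}\\
Z(t)=-A(t)+\varrho\,\frac{\log(t+2)}x+O\Big(\frac1x+\frac{x^{1/2}}{t+2}\Big).\label{explicit}
\end{gather}
We use his theorem in the form
\begin{equation}\label{F}
F(\alpha)=LT^{-2|\alpha|}+|\alpha|+O\big(T^{-|\alpha|/2}+L^{-1/3}\big)\qquad(|\alpha|\le1).
\end{equation}
For $\frac12\le\alpha\le1$ this follows from \cite[Lemma 8]{GM}. For $0\le\alpha\le\frac12$, the squares of the three terms in \eqref{explicit} have integrals $T(\log x+O(1))$, $Tx^{-2}(L^2+O(L))$ and $O(Tx^{-2}+x)$ over $[0,T]$. The Cauchy--Schwarz inequality, applied to the cross terms, then gives \eqref{F}.

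For admissible $R$, Plancherel's theorem gives
\begin{equation}\label{planch}
\widehat R(0)+\int_{-1}^1\widehat R(\alpha)\,|\alpha|\dd\alpha=R(0)+M(R).
\end{equation}
Hence \eqref{F} implies Montgomery's formula $\int R\dd\nu_T\to R(0)+M(R)$. Outside $[-1,1]$ we use the following bound, whose proof is in Section \ref{secG}.

\begin{lemma}[cf.\ \cite{GGOS}]\label{GGOS}
Assume RH. Then $F(\alpha)\ge\frac32-\alpha+o(1)$ uniformly for $1\le\alpha\le\frac32$.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
All estimates below are uniform for $0<y\le\beta$. Let
\[
\omega(x)=w(2\pi x/L)=\frac1{1+\pi^2x^2/L^2},\qquad E_T(y)=\nu_T([-y,y])-\int_{-y}^y\omega(x)\dd x .
\]
Note that $\widehat\omega(\alpha)=LT^{-2|\alpha|}$. Choose a sign, and put $G=r_y^\pm\mp P_{\pm y}$ if $y\ge3$ and $G=r_y^\pm$ if $y<3$. Then $\int(G-\one_y)=\pm1$ and
\[
|G(x)-\one_y(x)|\ll\sum_{c\in\{0,y,-y\}}\frac1{1+(x-c)^2}.
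\]
It follows that $\widehat G(\alpha)\ll1+\min\{y,1/|\alpha|\}$. Since $y=o(L)$, it also follows that
\begin{equation}\label{spike}
\int G\omega=\int_{-y}^y\omega\ \pm1+o(1).
\end{equation}

The error term in \eqref{F} contributes $O\big((1+y)/L+L^{-1/3}\log(2+y)\big)=o(1)$ to $\int_{-1}^1\widehat GF$. For $|\alpha|>1$ we have $\pm\widehat G\le0$ by Lemma \ref{P}(ii), and $F\ge f+o(1)$ by Lemma \ref{GGOS}. As $\widehat G$ is bounded there and vanishes for $|\alpha|>2$, we obtain
\begin{equation}\label{s1}
\pm\int G\dd\nu_T\le\pm\Big\{\int G\omega+\int\widehat Gf\Big\}+o(1).
\end{equation}
By \eqref{planch} and Lemma \ref{P}(iii),
\begin{equation}\label{s2}
\pm\int\widehat Gf\le\pm\big\{G(0)+M(r_y^\pm)-(2y\pm1)\big\}-2\eta(y).
\end{equation}
Finally, $\pm(G-\one_y)\ge0$ by Lemma \ref{P}(i), and $\nu_T(\{0\})\ge1+o(1)$. Hence
\begin{equation}\label{s3}
\pm\int G\dd\nu_T\ge\pm\big\{\nu_T([-y,y])+G(0)-1\big\}+o(1).
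\end{equation}
Combining \eqref{spike}--\eqref{s3} for both signs gives
\begin{equation}\label{E}
M(r_y^-)+2\eta(y)+o(1)\le E_T(y)+2y-1\le M(r_y^+)-2\eta(y)+o(1).
\end{equation}

It remains to remove the weight $w$. Since $M(r_y^\pm)=2y+O(1)$, \eqref{E} shows that $E_T(y)\ll1$. Integrating by parts,
\begin{align*}
\frac{2\pi}{TL}\big\{N^*(T)+2N(T,\beta)\big\}=\int_{[-\beta,\beta]}\frac{\dd\nu_T}{\omega}
&=2\beta+\frac{E_T(\beta)}{\omega(\beta)}-\frac{2\pi^2}{L^2}\int_0^\beta yE_T(y)\dd y\\
&=2\beta+E_T(\beta)+O(\beta^2/L^2).
\end{align*}
Replacing $TL/2\pi$ by $N(T)$ changes this by $O((1+\beta)/L)=o(1)$. The first assertion now follows from \eqref{E} with $y=\beta$, and \eqref{centered} follows from it and \eqref{Mr}. \qed

\section{Limiting measures}

\subsection{A preliminary lemma}
By \eqref{E}, the measures $\nu_T$ are locally bounded as $T\to\infty$. So every sequence $T_n\to\infty$ has a subsequence along which they converge vaguely.

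\begin{lemma}\label{rigid}
Assume RH and let $\nu$ be such a limit. Suppose that $R$ is admissible, that $R$ has one sign on $\{|x|>B\}$, and that $\int_{|x|>B}|R|\dd\nu=0$. Then $R$ vanishes identically.
\end{lemma}

\begin{proof}
By \eqref{E} and \eqref{Mr}, for every $y\ge1$ that is not an atom of $\nu$,
\[
|\nu([-y,y])-2y|\le\tfrac{15}{16}+O(1/y).
\]
Approach an arbitrary $y$ from both sides through such points. As $\nu$ is even, we get $\nu(\{y\})\le\frac{15}{16}+O(1/y)$, which is at most $\frac{31}{32}$ for large $y$.

Suppose that $R\not\equiv0$. It extends to an entire function with $|R(z)|\ll e^{2\pi|\im z|}$. Let $n(t)$ count its zeros in $|z|\le t$ with multiplicity. On $\{|x|>B\}$ the measure $\nu$ is carried by the real zeros of $R$, and each of these is at least double. Therefore
\[
2t+O(1)=\nu([-t,t])\le\tfrac{31}{64}\,n(t)+O(1),
\]
so $n(t)\ge\frac{128}{31}t+O(1)$. But Jensen's formula gives $\int_1^tn(u)u^{-1}\dd u\le4t+O(1)$. This is a contradiction.
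\end{proof}

\subsection{Proof of Theorem \ref{all}}
Upper signs refer to part (i) and lower signs to part (ii). If the assertion fails, there are $\beta_n$ for which it fails with the constant $1/n$, and in part (ii) we have $\beta_n\ge\beta_0$. By Theorem \ref{main} and \eqref{Mopt}, the $\beta_n$ are bounded, say by $B$. Choose admissible $R_n$ with $\pm(R_n-\one_{\beta_n})\ge0$ and $|M(R_n)-\mathcal M^\pm(\beta_n)|\le1/n$.

Fix $n$ and let $T\to\infty$. We have $\pm R_n(0)\big(\nu_T(\{0\})-1\big)\ge o(1)$, in part (i) because $R_n(0)\ge1$ and in part (ii) by \eqref{simple}. Montgomery's formula then gives
\[
\int_{|x|>B}|R_n|\dd\nu_T\le\pm\int_{x\ne0}(R_n-\one_{\beta_n})\dd\nu_T\le\pm\Big\{M(R_n)-\frac{2N(T,\beta_n)}{N(T)}\Big\}+o(1).
\]
The lower limit of the right-hand side is at most $3/n$. So there is $T_n\ge n$ with
\begin{equation}\label{small}
\int_{|x|>B}|R_n|\dd\nu_{T_n}\le4/n .
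\end{equation}

Every nonnegative admissible $S$ satisfies $\|S\|_1\ll M(S)$. This follows from Krein's factorization $S=|U|^2$, with $U$ of exponential type at most $\pi$, and the equivalence of norms in \cite[Lemma 12]{CCLM}. Take $S=R_n$ in part (i) and $S=r_B^+-R_n$ in part (ii). In both cases $M(S)\le M(r_B^+)+1$. Hence $\|R_n\|_1\ll1$, and so $|R_n(z)|\ll e^{2\pi|\im z|}$ uniformly in $n$.

Along a subsequence, $R_n$ therefore converges locally uniformly to an admissible $R$, and $\nu_{T_n}$ converges vaguely to some $\nu$. We have $\pm R\ge0$ on $\{|x|>B\}$, and $\int_{|x|>B}|R|\dd\nu=0$ by \eqref{small}. Lemma \ref{rigid} gives $R\equiv0$. In part (i) this contradicts $R(0)\ge1$. In part (ii) it contradicts
\[
\int_{-B}^BR(1-K)\ge\liminf_{n\to\infty} M(R_n)\ge\mathcal M^-(\beta_0)>0,
\]
where we used that $R_n\le0$ outside $[-B,B]$ and that $\mathcal M^-$ is nondecreasing. \qed

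\subsection{Proof of Proposition \ref{barrier}}
We average two examples. The first, supported on $\frac12\Z$, is the extreme case of the Alternative Hypothesis with multiple zeros studied in \cite{BGST}. The second is supported on $\frac13\Z$.

Let $f_1$ be the even function of period $2$ equal to $\alpha$ on $[0,1]$. Let $f_2$ be the even function of period $3$ equal to $\alpha$ on $[0,1]$ and to $4-3\alpha$ on $[1,\frac32]$. Their Fourier series show that $f_i=\widehat m_i$, where $m_1$ and $m_2$ are the signed measures with the following nonzero masses:
\begin{gather*}
m_1(\{0\})=\frac12,\qquad m_1(\{k/2\})=-\frac2{\pi^2k^2}\quad(k\text{ odd}),\\
m_2(\{0\})=\frac5{12},\qquad m_2(\{k/3\})=\begin{cases}-9/(\pi^2k^2),&k\equiv\pm2\pmod 6,\\ \phantom{-}9/(\pi^2k^2),&k\equiv3\pmod 6.\end{cases}
\end{gather*}
Both have total mass $f_i(0)=0$. Let $\Pi_a=a\sum_{n\in\Z}\delta_{an}$, so that $\widehat\Pi_a=\sum_{n\in\Z}\delta_{n/a}$. With $p_1=2/\pi^2$ and $p_2=27/(16\pi^2)$, put
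\[
\nu=\tfrac12(m_1+m_2)+p_1\Pi_{1/2}+p_2\Pi_{2/3}+(1-p_1-p_2)\Pi_1 .
\]
The second term covers the negative masses of $\frac12m_1$ and the third covers those of $\frac12m_2$, so $\nu\ge0$. The last three terms together give mass $1-\frac12p_1-\frac13p_2=2c_0$ to each even integer. In particular $\nu(\{0\})=2c_0+\frac{11}{24}>1$. The two limits follow because, for $\beta\in a\Z$, the measure $\Pi_a$ gives mass $2\beta+a$ to $[-\beta,\beta]$ and mass $2\beta-a$ to $(-\beta,\beta)$.

It remains to check that $\frac12(f_1+f_2)\ge f$. There is equality on $[0,1]$, and on $(1,\frac32]$ the left-hand side is $3-2\alpha\ge\frac32-\alpha$. Elsewhere we need only $f_1+f_2\ge0$. The function $f_2$ is negative only at a distance $d<\frac16$ from an odd multiple of $\frac32$. There $f_2=3d-\frac12$ and $f_1\ge\frac12-d$, so the sum is nonnegative. \qed

\section{Montgomery's function for $1\le\alpha\le\frac32$}\label{secG}

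We now prove Lemma \ref{GGOS}. As in \cite{GGOS}, we compare $\Lambda$ with a truncated Ramanujan expansion. In place of GRH we use Vaughan's identity and the large sieve, as Bui and Heath-Brown \cite{BHB} did in a related problem. These tools and the P\'olya--Vinogradov inequality can be found in \cite{D}. Notation introduced in this section is local to it, and $\varepsilon>0$ is arbitrarily small.

\subsection{Reduction to exponential sums}
Fix $0<\delta<\frac1{10}$. Since $F\ge0$ and $\delta$ will tend to $0$, we may suppose that $1\le\alpha\le\frac32-3\delta$. Fix a real $V\in C_c^\infty(0,\infty)$, and $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$. Put $x=T^\alpha$, $Q_0=xT^{\delta-1}$, $Q_1=T^{1/2-\delta}$ and
\[
\lambda(n)=\sum_{Q_0<q\le Q_1}\frac{\mu(q)}{\varphi(q)}\,c_q(n),\qquad B(t)=\sum_n\frac{\lambda(n)V(n/x)}{n^{1/2+it}},
\]
where $c_q$ is Ramanujan's sum. For squarefree $q$ we have $|c_q(n)|=\varphi((q,n))$, so $\lambda(n)\ll d(n)L$ for $n\ge1$. Let
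\[
I_1=\int\psi(t/T)A(t)\overline{B(t)}\dd t,\qquad I_2=\int\psi(t/T)|B(t)|^2\dd t .
\]
By \eqref{explicit}, $Z=-A+O(1)$ for $t\asymp T$. Hence \eqref{meansq} and $|Z+B|^2\ge0$ give
\begin{equation}\label{bessel}
TL\,F(\alpha)\ge2\re I_1-I_2+O\big((TI_2)^{1/2}+L^3\big).
\end{equation}

Set $(a_1,U_1)=(\Lambda,\kappa V)$ and $(a_2,U_2)=(\lambda,V^2)$. We claim that, for $i=1,2$,
\begin{equation}\label{Ii}
I_i=2\pi\sum_{Q_0<q\le Q_1}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{j\ge1\\(j,q)=1}}\sum_ma_i(m)\,U_i\Big(\frac mx\Big)\,e\Big(-\frac{jm}q\Big)\,\psi\Big(\frac{2\pi jm}{qT}\Big)+O(T^{2/3}).
\end{equation}
Indeed, with $\Psi(v)=\int\psi(u)e^{iuv}\dd u$, the pair $(m,n)$ occurs in $I_i$ with the factor $T\Psi(T\log(n/m))$. Pairs with $|n-m|>xT^{\varepsilon-1}$ are negligible. For the others,
\[
\frac{V(n/x)}{n^{1/2}}\Psi\Big(T\log\frac nm\Big)=\frac{V(m/x)}{m^{1/2}}\Psi\Big(\frac{T(n-m)}m\Big)+O\big(x^{-1/2}T^{2\varepsilon-1}\big),
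\]
and these errors contribute $O(xT^{4\varepsilon-1})$ in total. We may then extend the sum to all $n\in\Z$. Poisson summation gives
\[
\sum_{n\in\Z}c_q(n)\,\Psi\Big(\frac{T(n-m)}m\Big)=\frac{2\pi m}T\sum_{\substack{j\ge1\\(j,q)=1}}e\Big(-\frac{jm}q\Big)\psi\Big(\frac{2\pi jm}{qT}\Big),
\]
which proves \eqref{Ii}. Only $m\asymp x$ and $j\asymp qT/x$ occur in \eqref{Ii}. In particular $j\ll q$.

\subsection{The main terms}
By M\"obius inversion,
\[
\sum_{(j,q)=1}\psi\Big(\frac{2\pi jm}{qT}\Big)=\frac{\varphi(q)T}{2\pi m}\int\psi+O(d(q)).
\]
So for $a=1$, and by the prime number theorem also for $a=\Lambda$,
\begin{equation}\label{mainterm}
2\pi\sum_{Q_0<q\le Q_1}\frac{\mu^2(q)}{\varphi(q)^2}\sum_{(j,q)=1}\sum_ma(m)U_i\Big(\frac mx\Big)\psi\Big(\frac{2\pi jm}{qT}\Big)
=T\log\frac{Q_1}{Q_0}\int\psi\int_0^\infty U_i(u)\frac{\dd u}u+o(TL).
\end{equation}
Here the terms $O(d(q))$ contribute $O(xT^\varepsilon/Q_0)=O(T^{1-\delta+\varepsilon})$.

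In $I_2$, expand $\lambda(m)$ into terms $\mu(q')e(j'm/q')/\varphi(q')$ with $j'/q'$ reduced modulo $1$. The terms with $j'/q'\equiv j/q\pmod 1$ give \eqref{mainterm} with $a=1$. For all other terms, $j'/q'-j/q$ is at distance at least $Q_1^{-2}\ge T^{2\delta}/x$ from $\Z$. The smooth sum over $m\asymp x$ is then negligible by Poisson summation.

In $I_1$, the terms with $(m,q)>1$ contribute $O(Q_1T^\varepsilon)$. For the others we write
\[
e\Big(-\frac{jm}q\Big)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\overline{\tau(\chi)}\,\chi(jm),
\]
where $\tau(\chi)$ is the Gauss sum. The principal character has $\tau(\chi_0)=\mu(q)$, and gives \eqref{mainterm} with $a=\Lambda$, up to $O(Q_1T^\varepsilon)$.

\subsection{The nonprincipal characters}
We show that these contribute $O(T^{1-\delta/8+\varepsilon})$. If $\chi$ has conductor $r>1$ and $q=kr$, then $|\tau(\chi)|\le r^{1/2}$. Split into dyadic ranges $q\sim Q$ and $r\sim R$, so that $Q_0\le Q\le Q_1$, $R\ll Q$ and $k\ll Q/R$. It then suffices to prove that, for each fixed $k$,
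\begin{equation}\label{Sigma}
\Sigma:=\frac1{QR^{1/2}}\sum_{\substack{r\sim R,\ r>1\\ kr\sim Q}}\ \sideset{}{^*}\sum_{\chi\bmod r}\bigg|\sum_{(jm,k)=1}\Lambda(m)\chi(jm)\,U_1\Big(\frac mx\Big)\psi\Big(\frac{2\pi jm}{krT}\Big)\bigg|\ll T^{1-\delta/8+\varepsilon},
\end{equation}
where the star restricts to primitive characters. By P\'olya--Vinogradov and M\"obius inversion, a sum of $\chi(n)$ over the integers prime to $k$ in any interval is $O(R^{1/2}T^\varepsilon)$.

If $R\le T^{\delta/4}$, we apply this to the sum over $j$ and get $\Sigma\ll R^2xT^\varepsilon/Q_0\le T^{1-\delta/2+\varepsilon}$.

Now let $R>T^{\delta/4}$, and put $Y=T^{(1-\delta)/2}$. Note that $x^{1/2}\le Y^2$. Apply Vaughan's identity with both parameters equal to $Y$. For $m\asymp x$ it expresses $\Lambda(m)$ as a sum of $O(L)$ convolutions $\sum_{dl=m}u_dv_l$, with $d\sim D$, $l\asymp x/D$ and $u_d,v_l\ll T^\varepsilon$. Each is of one of two types:
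\[
\text{(I)}\ \ D\le Y,\ \text{and }v_l=1\text{ or }v_l=\log l;\qquad\qquad\text{(II)}\ \ Y\ll D\ll Y^2 .
\]
Restrict $j$ to a range $j\asymp QT/x$ independent of $r$, and separate the variables in $U_1$ and $\psi$ by Mellin inversion on the imaginary axis. The transform of $\psi$ at $it'$ decays rapidly. That of $U_1$ at $it$ is $O((1+t^2)^{-1})$, because $U_1$ is continuous and piecewise smooth.

In case (II) we combine $l$ and $j$ into one variable of size $QT/D$. The Cauchy--Schwarz inequality and the large sieve give
\begin{align*}
\Sigma&\ll\frac{T^\varepsilon(QT)^{1/2}}{QR^{1/2}}\,(R^2+D)^{1/2}\Big(R^2+\frac{QT}D\Big)^{1/2}\\
&\ll T^\varepsilon\big\{QT^{1/2}+(DT)^{1/2}+T(Q/D)^{1/2}+TR^{-1/2}\big\}\ll T^{1-\delta/8+\varepsilon}.
\end{align*}

In case (I), partial summation bounds the sum over $l$ by $T^\varepsilon\min\{x,(1+|t|+|t'|)R^{1/2}\}$. The integral of this against the two Mellin transforms is $O(R^{1/2}T^\varepsilon)$. The sums over $d$ and $j$ both have length $O(Y)$. Applying Cauchy--Schwarz and the large sieve to them gives
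\[
\Sigma\ll T^\varepsilon(R^2+Y)Y/Q\ll Y^2T^\varepsilon=T^{1-\delta+\varepsilon}.
\]
This proves \eqref{Sigma}.

\subsection{Proof of Lemma \ref{GGOS}}
We have shown that $I_i$ equals the right-hand side of \eqref{mainterm} for $i=1,2$. Inserting this in \eqref{bessel} gives, uniformly in $\alpha$,
\[
F(\alpha)\ge\Big(\frac32-\alpha-2\delta\Big)\int\psi\ \int_0^\infty\big(2\kappa(u)V(u)-V(u)^2\big)\frac{\dd u}u+o(1).
\]
Now $\int_0^\infty\kappa(u)^2u^{-1}\dd u=1$. The lemma follows on letting $V\to\kappa$ in $L^2(\mathrm du/u)$, $\int\psi\to1$ and $\delta\to0$. \qed

\section{A $q$-analogue of Theorem \ref{main}}\label{secq}

Assume GRH for Dirichlet $L$-functions. Let $W\ge0$ be a nonzero smooth function compactly supported in $(1,2)$, and let $\Omega(t)=(\sin t/t)^2$. Consider the measure
\[
\nu_Q=\frac1{N_\Omega(Q)}\sum_q\frac{W(q/Q)}{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}\ \sum_{\gamma_\chi,\gamma'_\chi}\Omega(\gamma_\chi)\,\Omega(\gamma'_\chi)\,\delta_{(\gamma_\chi-\gamma_\chi')\log Q/2\pi}.
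\]
Here $\gamma_\chi$ and $\gamma'_\chi$ run over the ordinates of the nontrivial zeros of $L(s,\chi)$, and $N_\Omega(Q)$ is the same weighted sum over $q$ and $\chi$ of $\sum_{\gamma_\chi}\Omega(\gamma_\chi)^2$. Thus $\nu_Q((0,\beta])$ and $\nu_Q(\{0\})\ge1$ play the roles of $N(T,\beta)/N(T)$ and $N^*(T)/N(T)$.

\begin{theorem}\label{q}
Assume GRH. For $\beta\ge1$,
\[
\limsup_{Q\to\infty}\Big|\nu_Q((0,\beta])+\tfrac12\nu_Q(\{0\})-\beta\Big|\le\frac14-\frac7{768}+O\Big(\frac1\beta\Big).
\]
\end{theorem}

The corresponding constant in \cite[Section 6]{CCLM} is $\frac14+\varepsilon$.

\begin{proof}
We have $\widehat\nu_Q\ge0$. By the theorem of Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR}, in the form quoted in \cite[Section 6]{CCLM}, for every $\Delta<2$ and every continuous $\phi$,
\[
\lim_{Q\to\infty}\int_{-\Delta}^\Delta\phi(\alpha)\,\widehat\nu_Q(\alpha)\dd\alpha=\phi(0)+\int_{-\Delta}^\Delta\phi(\alpha)\min\{|\alpha|,1\}\dd\alpha .
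\]
Take $\vartheta=\frac12$ and $G_y^\pm=r_y^\pm\mp P_{\pm y}$, and integrate $G^\pm_{\Delta\beta}(\Delta x)$ against $\nu_Q$. Parts (i) and (ii) of Lemma \ref{P} give
\[
\limsup_{Q\to\infty}\,\pm\big\{\nu_Q([-\beta,\beta])-2\beta\big\}\le\frac1\Delta\pm\int_{-1}^1\widehat G^\pm_{\Delta\beta}(t)\min\{\Delta|t|,1\}\dd t .
\]
The right-hand side is continuous in $\Delta$, so we may put $\Delta=2$.

Let $f_*(t)=\min\{2|t|,1\}\one_1(t)$. The functions $r=r^\pm_{2\beta}$ are bounded and equal $1+O(\beta^{-2})$ on $[-\beta,\beta]$. Hence
\[
\int\widehat r\,f_*=r(0)-\frac12\int r(x)K(x/2)\dd x=O(1/\beta).
\]
By \eqref{Gamma} and integration by parts, $\int\widehat P_{\pm2\beta}\,f_*=2\Gamma(f_*)+O(1/\beta)$, where
\[
\Gamma(f_*)=\frac7{32}\int_0^{1/2}(\tfrac12-\xi)(1-4\xi)\dd\xi=\frac7{768}.
\]
So the upper limit above is at most $\frac12-\frac7{384}+O(1/\beta)$ for both signs. Dividing by $2$ completes the proof.
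\end{proof}

\end{document}
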